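\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\begin{abstract}
We give short proofs of the known theorems that irreducible affine Coxeter groups are first-order rigid and profinitely rigid. Both proofs rest on one observation: the translation lattice is generated, as a module over the finite Weyl group, by the infinite cyclic group of vectors that a suitable reflection negates. No classification results, genus theory or case distinctions are needed.
\end{abstract}

\title{A short proof of the rigidity of affine Coxeter groups}
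\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One may try to recognize a finitely generated (f.g.) group from the sentences it satisfies, or from its finite quotients. Following \cite{ALM}, a f.g. group $G$ is {\em first-order rigid} if every f.g. group elementarily equivalent to $G$ is isomorphic to $G$. A f.g. residually finite group $G$ is {\em profinitely rigid} (in the absolute sense) if every f.g. residually finite group with the same profinite completion is isomorphic to $G$. Free abelian groups of finite rank have both properties, but their finite extensions need not: for each prime $p\geq 23$ there are non-isomorphic groups $\Z^{p-1}\rtimes\Z/p\Z$ with isomorphic completions \cite{Brigham}, and by a theorem of Oger \cite{Oger} these are also elementarily equivalent.

\smallskip

Irreducible affine Coxeter groups are semidirect products $T\rtimes W_0$ of a lattice and a finite Weyl group. The purpose of this note is to give a simple proof of the main theorem of Paolini and Sklinos \cite{PS}.

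\begin{theorem}\label{fo}
Let $W$ be an irreducible affine Coxeter group and $H$ a f.g. group with $H\equiv W$. Then $H\cong W$.
\end{theorem}

The profinite counterpart, which answers the affine case of a question of M\"oller and Varghese \cite{MV}, was obtained in \cite{PS} and independently by Corson, Hughes, M\"oller and Varghese \cite{CHMV}. It can be deduced from Theorem~\ref{fo} through Oger's theorem, but we prove it directly.

\begin{theorem}\label{pro}
Let $W$ be an irreducible affine Coxeter group and $H$ a f.g. residually finite group with $\widehat{H}\cong\widehat{W}$. Then $H\cong W$.
\end{theorem}

In either theorem $H$ turns out to be a semidirect product $L\rtimes W_0$, and the real task is to show that $L\cong T$ as $W_0$-modules. In \cite{PS} this is done with the genus theory of integral representations \cite[Theorem~4.1.8]{HP} and Maxwell's description of the normal subgroups of $W$ \cite{Maxwell}. The proof in \cite{CHMV} goes through the Coxeter types, using Feit's classification of lattices for Weyl groups \cite{Feit}, Maxwell's results, and the computer-assisted treatment of dimensions at most four in \cite{PPW}. Carolillo and Paolini \cite{CP} extend the genus-theoretic method to wider classes of crystallographic groups. A further model-theoretic proof, with which we have not made a detailed comparison, is part of the study of homogeneity by Andr\'e and Paolini \cite{AP}.

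\smallskip

Our argument reduces the comparison of $T$ and $L$ to rank one. For a suitable reflection $s\in W_0$, the vectors of $T$ negated by $s$ form an infinite cyclic group $\Z a$, and $a$ generates $T$ as a $W_0$-module. The subgroup $\Z a$ is definable with parameters, and its counterpart in $L$ is again infinite cyclic, say $\Z b$. The required isomorphism is $a\mapsto b$. Apart from the standard realization of $W$ as a reflection group, the proof of Theorem~\ref{fo} uses only elementary facts on f.g. groups and free abelian groups. Both proofs extend at once to direct products (Corollary~\ref{products}).

\smallskip

Several ingredients are borrowed, and we reprove them. That one coroot generates $T$ as a module is classical. The formula defining $T$, and the first-order description of its rank and of a complement, come from \cite[Section~3]{PS}. The averaging step in the proof of Theorem~\ref{pro} is the one used in \cite[Section~2]{CHMV}, following Kropholler and Wilson \cite{KW}. Rescaling by a unit of $\Zhat$, in the same proof, is in the spirit of the classical local-global theory of absolutely irreducible lattices \cite[Chapter~XI]{CR}. Our contribution is the use of the subgroup $\Z a$ to construct the isomorphism.

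\section{Preliminaries}

All we need to know about affine Coxeter groups is their realization as affine Weyl groups.

\begin{fact}[{\cite[Chapter~4, in particular 4.2, 4.3 and 4.6]{Humphreys}}]\label{affine}
An irreducible affine Coxeter group $W$ is a group of isometries of a Euclidean vector space $V$ of dimension $n\geq 1$ such that:
\begin{enumerate}[(1)]
\item $W=T\rtimes W_0$, where $T\cong\Z^n$ is a lattice spanning $V$, acting by translations, and $W_0\leq \mathrm{O}(V)$ is finite;
\item $W$ is generated by $W_0$ together with one affine reflection $s_0$.
\end{enumerate}
\end{fact}

Here $T$ is the coroot lattice, $W_0$ is the Weyl group, and $s_0$ is the Coxeter generator that does not fix the origin.

\begin{convention}
We keep the notation of Fact~\ref{affine}, and put $k=|W_0|$ and $R=\Z[W_0]$. Abelian normal subgroups are written additively, so that the product in $W$ is $(x,v)(y,w)=(x+vy,vw)$. We let $s\in W_0$ be the linear part of $s_0$, and for an $R$-module $M$ we set
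$$C(M)=\{x\in M: sx=-x\}.$$
\end{convention}

For Theorem~\ref{pro} we also use the following basic property of completions. As usual, isomorphisms of profinite groups are understood to be continuous.

\begin{fact}[{\cite[Sections~3.1 and 3.2]{RZ}}]\label{open}
Let $H$ be a residually finite group, viewed as a dense subgroup of $\widehat H$, and let $U$ be an open subgroup of $\widehat H$. Then $L=H\cap U$ has finite index in $H$, and the inclusion $L\rightarrow U$ extends to an isomorphism $\widehat L\rightarrow U$.
\end{fact}

\section{Affine Coxeter groups}

\subsection{First-order rigidity}

\begin{lemma}\label{vector}
There is a non-zero $a\in T$ such that $C(T)=\Z a$ and $T=Ra$.
\end{lemma}

\begin{proof}
As $s$ is a reflection, $C(T)$ is a discrete subgroup of a line, so $C(T)=\Z a$ for some $a$. Write $s_0=(t,s)$. From $s_0^2=1$ we get $t+st=0$, that is, $t\in\Z a$. The subgroup $Ra\rtimes W_0$ thus contains $s_0$ and $W_0$, so it is all of $W$. Hence $T=Ra$, and in particular $a\neq0$.
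\end{proof}

\begin{lemma}\label{definable}
The formula $\varphi(x):=\forall y\,(xy^k=y^kx)$ defines $T$ in $W$.
\end{lemma}

\begin{proof}
All $k$-th powers lie in the abelian group $T$, so $T\subseteq\varphi(W)$. If $(t,w)$ satisfies $\varphi$, then $w$ fixes $kT$ pointwise. Since $kT$ spans $V$, this gives $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fo}]
Let $L=\varphi(H)$. By Lemma~\ref{definable} and elementary equivalence, $L$ is a torsion-free abelian normal subgroup of index $k$ in $H$, with $[L:2L]=2^n$. Being of finite index in $H$, it is f.g., and so $L\cong\Z^n$.

\smallskip\noindent
Take $a$ as in Lemma~\ref{vector}. Its annihilator $I=\{r\in R: ra=0\}$ is a subgroup of $R\cong\Z^k$, so it has finitely many additive generators $r_1,\ldots,r_m$. For $G\in\{W,H\}$ and $A=\varphi(G)$, consider first the following condition on a tuple $(z_w)_{w\in W_0}$ in $G$:
\begin{enumerate}[(1)]
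\item $z_vz_w=z_{vw}$ for all $v,w\in W_0$, and $z_w\notin A$ for $w\neq 1$.
\end{enumerate}
Since $[G:A]=k$, such a tuple is a complement to $A$ isomorphic to $W_0$. It makes $A$ an $R$-module by $wx=z_wxz_w^{-1}$. For this module structure, require also:
\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item $[C(A):2C(A)]=2$;
\item $A=\sum_{w\in W_0}w\,C(A)$;
\item $r_jx=0$ for all $x\in C(A)$ and $1\leq j\leq m$.
\end{enumerate}
These conditions are first-order in $(z_w)$: for fixed $r\in R$, the element $rx$ is a group word in $x$ and the $z_w$, and the sum in (3) has $k$ terms. By Lemma~\ref{vector} they hold in $W$ for $z_w=w$. Therefore they hold in $H$ for some tuple $(z_w)$, which we now fix.

\smallskip\noindent
The subgroup $C(L)$ of $L\cong\Z^n$ is free abelian, of rank one by (2). Write $C(L)=\Z b$. Then $L=Rb$ by (3), and $Ib=0$ by (4). So
$$f:T\rightarrow L,\qquad f(ra)=rb\quad(r\in R),$$
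is a well-defined surjective homomorphism of $R$-modules. As $T$ and $L$ are free abelian of the same finite rank, $f$ is bijective. By (1), the map $(t,w)\mapsto f(t)z_w$ is an isomorphism $W\rightarrow H$.
\end{proof}

\subsection{Profinite rigidity}

This proof is independent of the previous one, apart from Lemma~\ref{vector}. We use two properties of $\Zhat$. It is torsion-free, hence flat over $\Z$. Moreover $\Zhat/\Z$ is uniquely divisible, because $\Z/\ell\Z\rightarrow\Zhat/\ell\Zhat$ is bijective for every $\ell\geq1$.

\begin{proof}[Proof of Theorem~\ref{pro}]
Every subgroup of finite index in $W$ contains some $\ell T$ with $\ell\geq 1$, so $\widehat W=\widehat T\rtimes W_0$, where $\widehat T=\Zhat\otimes T$. Identify $\widehat H$ with $\widehat W$ and put $L=H\cap\widehat T$. By density $H$ projects onto $W_0$, so $L$ is an $R$-submodule of $\widehat T$. By Fact~\ref{open}, the torsion-free abelian group $L$ is f.g., and $\widehat T=\widehat L=\Zhat\otimes L$. In particular $\widehat T/L\cong(\Zhat/\Z)^n$ is uniquely divisible.

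\smallskip\noindent
We first determine $L$. Since $C(M)$ is the kernel of $1+s$ on $M$, flatness gives
$$\Zhat\otimes C(L)=C(\widehat T)=\Zhat\otimes C(T)=\Zhat a.$$
Thus the free abelian group $C(L)$ has rank one, and is generated by $ua$ for some unit $u\in\Zhat^\times$. It follows that $uT=R(ua)\subseteq L$. Now $uT$ is dense in $\widehat T=\widehat L$, so the f.g. abelian group $L/uT$ has no non-trivial finite quotient. Hence $L=uT$.

\smallskip\noindent
Next, choose $(c_w,w)\in H$ for each $w\in W_0$. As $H$ is a subgroup,
$$c_{vw}\equiv c_v+vc_w\pmod L.$$
Pick $d\in\widehat T$ with $kd\equiv\sum_wc_w \pmod L$. Summing the displayed congruences over $w$ and dividing by $k$, we obtain $c_v\equiv d-vd\pmod L$. Consequently $H$ is the image of the injective homomorphism
$$W\rightarrow\widehat W,\qquad (t,v)\mapsto(ut+d-vd,\,v),$$
and so $H\cong W$.
\end{proof}

\subsection{Direct products}

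Using one vector for each factor, we recover the reducible case as well, which is known from \cite{CHMV,CP}.

\begin{corollary}\label{products}
Finite direct products of irreducible affine Coxeter groups are first-order rigid and profinitely rigid.
\end{corollary}

\begin{proof}
Write the product as $T\rtimes W_0$, where $T=\bigoplus_iT_i$ and $W_0$ is the product of the Weyl groups. Let $s_i$ and $a_i$ be the reflection and the vector of Lemma~\ref{vector} for the $i$-th factor, and let $C_i(M)$ be the kernel of $1+s_i$ on $M$. Since $s_i$ fixes $T_j$ pointwise for $j\neq i$, we have $C_i(T)=\Z a_i$ and $T_i=Ra_i$. Lemma~\ref{definable} holds with the same proof.

\smallskip\noindent
In the proof of Theorem~\ref{fo}, impose (2) and (4) for each $C_i(A)$, using the annihilator of $a_i$, and replace (3) by $A=\sum_{i,w}w\,C_i(A)$. Then $C_i(L)=\Z b_i$, and the maps $ra_i\mapsto rb_i$ add up to a surjection of $R$-modules $T\rightarrow L$, which is bijective as before.

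\smallskip\noindent
In the proof of Theorem~\ref{pro}, we get $C_i(L)=\Z u_ia_i$ with $u_i\in\Zhat^\times$. Let $u$ be the $R$-module automorphism of $\widehat T$ that multiplies $\widehat{T_i}$ by $u_i$. Then $uT\subseteq L$, and the rest of the argument is unchanged.
\end{proof}

\end{document}
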